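\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\newcommand{\gaD}{\gamma_{{}_D}}
\newcommand{\gaN}{\gamma_{{}_N}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
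\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Hadamard-type formulas for rough potentials and domains]{Hadamard-type formulas via the Maslov form\\ for rough potentials and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues $\lambda(t)$ of $-\Delta+V$, with a symmetric matrix potential, on the dilates $t\Om$ of a bounded star-shaped set $\Om\subset\R^d$. For Lipschitz $\Om$ and sufficiently differentiable $V$, Latushkin and Sukhtayev expressed the derivative of $\lambda(t)$ through the Maslov crossing form and found the quadratic term of its expansion. We prove that, under the Dirichlet condition, both formulas hold for every bounded star-shaped open set and every bounded measurable potential. The crossing form is always negative definite, and the remainder is $O(|h|^3\log(1/|h|))$, where $h=t-t_0$. The main result is a regularity theorem: if $V$ is in the H\"older--Zygmund class $\cC^\alpha$, $\alpha>-1$, then each group of Dirichlet eigenvalues is the spectrum of a matrix of class $\cC^{\alpha+3}$ in $t$. Three derivatives are gained for all nested smooth deformations of bounded open sets and for all smooth deformations of Lipschitz domains. The gain is two without any geometric assumption, and one for Robin-type conditions. The three exponents and the logarithm are optimal.
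\end{abstract}

\maketitle

\section{Introduction}

This paper determines how smoothly the eigenvalues of a Schr\"odinger operator depend on a moving domain, given the smoothness of the potential. As a consequence, the Hadamard-type formulas that relate Dirichlet eigenvalues to the Maslov crossing form need no smoothness of the potential or of the boundary.

Formulas for the variation of eigenvalues go back to Rayleigh, Hadamard, and Garabedian and Schiffer; see \cite{Henry,HP} and \cite[Section VII.6.5]{Kato}. For the Laplacian, a change of variables gives smooth dependence on the deformation even for irregular sets \cite{HP,LL}. The first two shape derivatives on such sets are studied in \cite{LNP,LP}. A potential creates a different difficulty: after the change of variables it becomes $t^2V(tx)$, which is no smoother in $t$ than $V$ is in $x$.

Building on the symplectic approach of \cite{CJLS,DJ}, Latushkin and Sukhtayev \cite{LS} considered dilations of a star-shaped Lipschitz domain with Dirichlet or Robin-type conditions. For $V\in C^1$ they proved that the slopes of the eigenvalues are values of the Maslov form. They also obtained an expansion with remainder $o((t-t_0)^2)$, whose quadratic coefficient contains second derivatives of $V$. They showed that the Dirichlet slopes are negative if the boundary is $C^{1,r}$, $r>1/2$. The formulas were later extended to abstract selfadjoint extensions, to first order in \cite{LSa} and to second order in \cite{LSb}, and to some non-selfadjoint problems in \cite{CCLM,CS}. Suzuki and Tsuchiya \cite{ST} developed a second order theory for families of forms. In the perturbation theorems of \cite{LS,LSa,LSb,ST}, each derivative of the eigenvalues requires a derivative of the family of operators or forms.

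We show that Dirichlet eigenvalues have three more derivatives than the potential. On a smooth domain this number is easy to guess, since the square of an eigenfunction has mass of order $h^3$ in a boundary layer of width $h$. The point is that the gain survives, with no loss at the endpoint, on every star-shaped open set, where there may be cusps, slits, or a boundary of positive measure. The result covers systems, multiple eigenvalues, and distributional potentials. We are not aware of an earlier result of this kind even for Lipschitz domains.

There are two steps. We first remove the potential by conjugating with a matrix solution of the equation. This is Jacobi's substitution, with a landscape function as in \cite{ADFJM}; for systems we add a div-curl argument in the spirit of \cite{Riv}. This step gives two derivatives. The third comes from the main new estimate, Proposition \ref{key}, which says that the energy density $|\nabla u|^2$ has one derivative along the deformation in the space $B^0_{1,\infty}$. For comparison, $\nabla u$ itself has only half a derivative in $L^2$ on a Lipschitz domain \cite{JK,Sav}. As in \cite{Sav}, we use that the domain is moved into itself, but our proof rests on the sign of the shape derivative and on domination of heat semigroups. The Robin-type results need only an integration by parts, and are included to complete the picture.

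Section \ref{sec2} contains the statements. Section \ref{sec3} collects tools from perturbation theory and constructs the crossing form. The theorems are proved in Section \ref{sec4}.

\smallskip
{\bf Notations.} We write $\la\cdot,\cdot\ra$ for $L^2$ scalar products and dual pairings, $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_p$ for the $L^p$ norm. Functions are real, vector notation is suppressed, repeated coordinate indices are summed, and a dot denotes $d/dt$. A bounded form on a Hilbert space $H$ is identified with an operator $H\to H^*$. Functions in $H^1_0(O)$ are extended by zero, and
\[\cD(O)=\{u\in H^1_0(O):\Delta u\in L^2(O)\}.\]
The Littlewood--Paley blocks on $\R^d$ are $\Pi_j$, $j\ge0$, and $\|g\|_{B^\gamma_{p,q}}$ is the $\ell^q$ norm of $2^{j\gamma}\|\Pi_jg\|_p$. We put $\cC^\gamma=B^\gamma_{\infty,\infty}$. This is the H\"older space for noninteger $\gamma>0$, and $L^p\subset\cC^{-d/p}$ for $1\le p\le\infty$. Standard facts on these spaces can be found in \cite[Chapter 2]{BCD}.

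\section{Assumptions and main results}\label{sec2}

Let $\Om\subset\R^d$, $d\ge2$, be nonempty, bounded and open. Let $V$ be defined on $\R^d$ and take values in the real symmetric $(N\times N)$ matrices. Since $\partial\Om$ may be irregular, we put $\cX=H^1(\Om)/H^1_0(\Om)$ and let $\gaD$ be the quotient map. For $u\in H^1(\Om)$ with $\Delta u\in L^2(\Om)$, define $\gaN u\in\cX^*$ by
\[\la\gaN u,\gaD v\ra=\la\nabla u,\nabla v\ra+\la\Delta u,v\ra,\quad v\in H^1(\Om).\]
If $\Om$ is Lipschitz, then $\cX=H^{1/2}(\partial\Om)$ and these are the usual traces. The space $\cX\times\cX^*$ carries the symplectic form
$\omega((f_1,g_1),(f_2,g_2))=\la g_2,f_1\ra-\la g_1,f_2\ra$. The boundary condition is given by a subspace $\cG\subset\cX\times\cX^*$.

\begin{hypothesis}\label{hyp}
The set $\Om$ is star-shaped, that is, $t\Om\subset\Om$ for $0\le t\le1$, and one of the following holds.
\begin{itemize}
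\item[(D)] $V\in L^\infty(\R^d)$ and $\cG=\{0\}\times\cX^*$. We put $H^1_\cG=H^1_0(\Om)$ and $\Theta=0$.
\item[(R)] $\Om$ is Lipschitz, $V$ is bounded and continuous, and $\cG$ is the graph of a compact selfadjoint operator $\Theta\colon\cX\to\cX^*$. We put $H^1_\cG=H^1(\Om)$.\hfill$\Diamond$
\end{itemize}
\end{hypothesis}

For $t>0$ let $V^t(x)=t^2V(tx)$, and let $L^t_\cG$ be the operator in $L^2(\Om)$ associated with
\[\fl_t(u,v)=\la\nabla u,\nabla v\ra+\la V^tu,v\ra-t\la\Theta\gaD u,\gaD v\ra,\quad u,v\in H^1_\cG.\]
It is selfadjoint with compact resolvent. By rescaling, $t^{-2}L^t_\cG$ is unitarily equivalent to the realization $L^{\Om_t}_\cG$ of $-\Delta+V$ on $\Om_t=t\Om$ considered in \cite{LS}.

Fix $t_0>0$ and an eigenvalue $\lambda_0$ of $L^{\Om_{t_0}}_\cG$ of multiplicity $m$, and write $h=t-t_0$. Let $\lambda_1(t),\dots,\lambda_m(t)$ be the eigenvalues of $L_\cG^{\Om_t}$ that bifurcate from $\lambda_0$. Let $P$ and $S$ be the eigenprojection and the reduced resolvent of $L^{t_0}_\cG$ at $t_0^2\lambda_0$. Both extend to bounded operators $(H^1_\cG)^*\to H^1_\cG$.

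The path of Cauchy data is defined by
\begin{gather*}
\fq_t(u,v)=\la\nabla u,\nabla v\ra+\la(V^t-t^2\lambda_0)u,v\ra,\quad u,v\in H^1(\Om),\\
\cK_t=\{u\in H^1(\Om):\fq_t(u,v)=0\text{ for all }v\in H^1_0(\Om)\},\\
\tr_tu=(\gaD u,t^{-1}\gaN u),\qquad \Upsilon(t)=\tr_t(\cK_t).
\end{gather*}
We do not assume that this path is differentiable. We say that the \emph{crossing form exists} if, for all $q,p\in\Upsilon(t_0)\cap\cG$, there is a family $p(t)\in\Upsilon(t)$ with $p(t)=p+O(h)$, and the derivative
\[\fm_{t_0}(q,p)=\frac d{dt}\,\omega(q,p(t))\Big|_{t=t_0}\]
exists and is the same for all such families. For a $C^1$ path this is the usual Maslov form of \cite{LS,RS}.

The derivatives of $V^t$ will be transferred to the eigenfunctions. For a distribution $g$ on $\R^d$ let $\Lambda g=(2-d)g-x\cdot\nabla g$. Put $g_{u,v}=\mathbf 1_\Om\, vu^\top$ and
\begin{equation}\label{v12}
\begin{split}
\fv_1(u,v)&=t_0^{-1}\int V^{t_0}:\Lambda g_{u,v},\quad u,v\in H^1_\cG,\\
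\fv_2(u,v)&=t_0^{-2}\int V^{t_0}:(\Lambda^2-\Lambda)g_{u,v},\quad u,v\in\ran P,
\end{split}
\end{equation}
where the colon is the scalar product of matrices. In case (D) we will prove that both distributions paired with $V^{t_0}$ are integrable functions. In case (R), $\Lambda g_{u,v}$ is a finite measure, so $\fv_1$ is defined, and $\fv_2$ is defined if $V\in C^1$. Let $W$ be the operator of the form $\fv_1(u,v)-\la\Theta\gaD u,\gaD v\ra$, and define operators in $\ran P$ by
\[T^{(1)}=PWP,\qquad \la T^{(2)}u,v\ra=\tfrac12\fv_2(u,v)-\la Wv,SWu\ra.\]
For $V\in C^2$ these are the operators $T^{(1)}$ and $T^{(2)}$ of \cite{LS}. Let $u_1,\dots,u_m$ be an orthonormal basis of $\ran P$ with $T^{(1)}u_j=\lambda_j^{(1)}u_j$, and let $q_j=\tr_{t_0}u_j$.

Our first two results concern the slopes.

\begin{theorem}[Hadamard-type formula via the Maslov form]\label{thH}
Assume Hypothesis \ref{hyp}. The subspaces $\Upsilon(t)$ are Lagrangian, $\tr_{t_0}$ maps $\ran P$ isomorphically onto $\Upsilon(t_0)\cap\cG$, and the crossing form exists. Suitably numbered, the eigenvalues are differentiable at $t_0$, and
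\begin{equation}\label{had}
\dot\lambda_j(t_0)=\frac1{t_0^2}\big(\lambda_j^{(1)}-2t_0\lambda_0\big)=\frac1{t_0}\fm_{t_0}(q_j,q_j),\quad j=1,\dots,m.
\end{equation}
\end{theorem}

For $u\in\cD(\Om)$ we put
\begin{equation}\label{defh}
\fh(u)=\lim_{s\downarrow1}\frac{\|\nabla(u(s\,\cdot)-u)\|^2}{s-1}.
\end{equation}
The limit exists by Lemma \ref{carl}. On a smooth domain it equals $\int_{\partial\Om}|\partial_\nu u|^2(x\cdot\nu)$, by \eqref{poh} and Rellich's identity.

\begin{theorem}[The Dirichlet crossing form]\label{thN}
In case (D), let $R=\sup_\Om|x|$, $u\in\ran P$ and $q=\tr_{t_0}u$. Then
\[\fm_{t_0}(q,q)=-\frac{\fh(u)}{t_0^2}\le-\frac1{2t_0^2}\exp\Big(-\frac{t_0^2R^2\|V\|_\infty}{2\sqrt d}\Big)\|\nabla u\|^2.\]
In particular, every crossing is regular and all slopes in \eqref{had} are negative.
\end{theorem}

For the quadratic term, let $\lambda^{(1)}_i$ now run over the distinct eigenvalues of $T^{(1)}$, with eigenprojections $P_i^{(1)}$. Let $\lambda^{(2)}_{ik}$ be the eigenvalues of $P_i^{(1)}T^{(2)}P_i^{(1)}$ in $\ran P_i^{(1)}$.

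\begin{theorem}[Asymptotic formula]\label{thA}
Assume (D), or assume (R) and $V\in C^1$. Then the eigenvalues can be numbered so that
\begin{equation}\label{asym}
\lambda_{ik}(t)=\lambda_0+\Big(\frac{\lambda_i^{(1)}}{t_0^2}-\frac{2\lambda_0}{t_0}\Big)h+\Big(\frac{\lambda^{(2)}_{ik}}{t_0^2}-\frac{2\lambda_i^{(1)}}{t_0^3}+\frac{3\lambda_0}{t_0^2}\Big)h^2+\rho_{ik}(h),
\end{equation}
where $\rho_{ik}(h)=O(|h|^3\log(1/|h|))$ in case (D), and $\rho_{ik}(h)=o(h^2)$ in case (R).
\end{theorem}

The main theorem allows more general deformations and potentials. A \emph{smooth deformation} is a family $\Om_t=\Phi_t(\Om)$, where $\Phi_t$ are diffeomorphisms of $\R^d$ and $\Phi_t(x)$ is $C^\infty$ in $(t,x)$. It is \emph{nested} if $\Om_s\subset\Om_t$ for $s<t$. Dilations of a star-shaped set are nested.

If $V\in\cC^\alpha$ with $\alpha>-1$, then $V=F_0+\partial_iF_i$ with bounded $F_0,F_i$. Thus $|\la Vu,u\ra|\le C\|u\|\|u\|_{H^1}$ on $H^1(\R^d)$, and the Dirichlet realization of $-\Delta+V$ is defined by its form. For $\alpha\le-1$ the form of $V$ need not be bounded on $H^1$, as $V=\sum2^j\cos(2^jx_1)$ shows.

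We say that the eigenvalues bifurcating from $\lambda_0$ are \emph{of class $\cC^\gamma$} if, for $t$ near $t_0$, they are the eigenvalues, with multiplicities, of a symmetric $(m\times m)$ matrix $M(t)$ of class $\cC^\gamma$. For $m=1$ this means $\lambda_1\in\cC^\gamma$.

\begin{theorem}[Regularity of the eigenvalues]\label{thR}
Let $\Om$ be any bounded open set, let $\Om_t$ be a smooth deformation, and let $V\in\cC^\alpha$, $\alpha>-1$.
\begin{itemize}
\item[(i)] If the deformation is nested, or if $\Om$ is Lipschitz, then the Dirichlet eigenvalues of $-\Delta+V$ on $\Om_t$ are of class $\cC^{\alpha+3}$.
\item[(ii)] Without these assumptions they are of class $\cC^{\alpha+2}$.
\item[(iii)] In case (R), with $\Om_t=t\Om$ and $\alpha>0$, the eigenvalues of $L^{\Om_t}_\cG$ are of class $\cC^{\alpha+1}$.
\end{itemize}
In each case, if $\cC^\gamma$ is the stated class, the suitably numbered eigenvalues agree with real analytic functions of $t$ up to $O(|h|^\gamma)$, or up to $O(|h|^\gamma\log(1/|h|))$ if $\gamma$ is an integer.
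\end{theorem}

For example, if $V\in L^p$ with $d<p<\infty$, then a simple Dirichlet eigenvalue on the dilates of any bounded star-shaped open set is $C^{2,1-d/p}$.

\begin{theorem}[Optimality]\label{thS}
Let $N=1$, $\Om_t=t\Om$ and $t_0=1$, and consider the lowest eigenvalue.
\begin{itemize}
\item[(i)] Let $\Om=\{\varrho<1\}$, where $\varrho$ is Lipschitz, positively homogeneous of degree one, and positive away from $0$. (This includes all bounded convex domains containing $0$.) For each $\alpha>-1$ there is $V\in\cC^\alpha$ such that the Dirichlet eigenvalue is not of class $\cC^\gamma$ for any $\gamma>\alpha+3$.
\item[(ii)] For each $d\ge2$ there is a bounded domain for which the same statement holds with $\alpha+2$ in place of $\alpha+3$.
\item[(iii)] For $\Om$ as in (i) and each $\alpha>0$ there is $V\in\cC^\alpha$ such that the Neumann eigenvalue is not of class $\cC^\gamma$ for any $\gamma>\alpha+1$. It can fail to be differentiable for bounded $V$, and can fail to have a quadratic expansion for Lipschitz $V$.
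\item[(iv)] For a disc with a radial slit there is $V\in L^\infty$ such that the Dirichlet remainder in \eqref{asym} is at least $ch^3\log(1/h)$, $c>0$, for small $h>0$.
\end{itemize}
\end{theorem}

\section{Preliminaries: Zygmund classes, perturbation theory and the crossing form}\label{sec3}

\subsection{Zygmund classes}
Functions of $t$ take values in Banach spaces. They are considered on a small interval around $t_0$, which we shrink when needed. Let $\gamma>0$ and let $k>\gamma$ be an integer. A continuous function $F$ is of class $\cC^\gamma$ if its $k$-th differences with step $h$ are $O(|h|^\gamma)$. Equivalently, there are smooth $F_n$ with
\begin{equation}\label{Z}
\sup\|F-F_n\|\le C2^{-n\gamma},\qquad \sup\|F_n^{(k)}\|\le C2^{n(k-\gamma)}.
\end{equation}
One may take the Littlewood--Paley partial sums of a cutoff of $F$. Then \eqref{Z} holds for all $k>\gamma$, and if $\gamma>1$, also $\sup\|F_n^{(l)}\|\le C_l2^{n(l-1)}$ for $l\ge1$.

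The class $\cC^\gamma$ is preserved by bounded bilinear operations and by composition with analytic maps, and $\dot F\in\cC^\gamma$ implies $F\in\cC^{\gamma+1}$. If $a\in\cC^\gamma(\R^d)$, then $t\mapsto a\circ\Phi_t\in C(\overline\Om)$ is of class $\cC^\gamma$; this follows from \eqref{Z} with $F_n=\sum_{j\le n}(\Pi_ja)\circ\Phi_t$.

\begin{lemma}\label{pair}
Let $\beta>1$, let $e(t)\in L^1(\Om)$ be of class $\cC^\beta$, and let $g_j(t)\in L^\infty(\Om)$, $j\ge0$, be smooth in $t$. Suppose that for all $k\ge0$, $j$ and $t$,
\begin{equation}\label{gj}
\|g_j^{(k)}(t)\|_\infty\le C_k2^{j(k+1-\beta)},\qquad \Big|\int g_j^{(k)}(t)e(t)\Big|\le C_k2^{j(k-\beta)}.
\end{equation}
Then $E(t)=\sum_j\int g_j(t)e(t)$ is of class $\cC^\beta$.
\end{lemma}

\begin{proof}
Let $e_n$ be the approximations of $e$ described above. Put $Z_n=\sum_{j\le n}g_j$ and $E_n=\int Z_ne_n$. By \eqref{gj}, $\|Z_n^{(i)}\|_\infty\le C2^{ni}$ for all $i$, and $\|Z_n^{(i)}\|_\infty\le C2^{n(i+1-\beta)}$ for $i>\beta$. Hence
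\[|E-E_n|\le\sum_{j>n}\Big|\int g_je\Big|+\|Z_n\|_\infty\|e-e_n\|_1\le C2^{-n\beta}.\]
Fix $k>2\beta$. It remains to bound $\int Z_n^{(i)}e_n^{(l)}$, $i+l=k$, by $C2^{n(k-\beta)}$. If $l>\beta$, the two factors are $O(2^{ni})$ and $O(2^{n(l-\beta)})$. If $1\le l\le\beta$, then $i>\beta$, and they are $O(2^{n(i+1-\beta)})$ and $O(2^{n(l-1)})$. If $l=0$, replacing $e_n$ by $e$ costs $O(2^{n(k+1-2\beta)})$, and we use the second bound in \eqref{gj}.
\end{proof}

\subsection{Reduction to matrices}
The next two lemmas are versions of standard constructions from \cite[Chapters II and VII]{Kato}.

\begin{lemma}\label{frame}
Let $\fa_t,\fb_t$ be bounded symmetric forms on a Hilbert space $H$, of class $\cC^\beta$ in norm, $\beta>1$. Suppose that $\fb_t$ is compact and positive, and that $\fa_t+c\fb_t$ is coercive for some $c$. Consider the eigenvalues of $\fa_tv=\lambda\fb_tv$ that bifurcate from one eigenvalue at $t_0$. Their total eigenspace has a $\fb_t$-orthonormal basis $v_1(t),\dots,v_m(t)$ of class $\cC^\beta$ in $H$ such that $M=(\fa_t(v_i,v_k))$ satisfies
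\begin{equation}\label{Mdot}
\dot M=\mathsf A-\tfrac12(\mathsf BM+M\mathsf B),\qquad \mathsf A=(\dot\fa_t(v_i,v_k)),\quad \mathsf B=(\dot\fb_t(v_i,v_k)).
\end{equation}
In particular, these eigenvalues are of class $\cC^\beta$.
\end{lemma}

\begin{proof}
The Riesz projection $\frac1{2\pi i}\oint(\zeta\fb_t-\fa_t)^{-1}\fb_t\,d\zeta$ is of class $\cC^\beta$. Apply it to a basis of the eigenspace at $t_0$ and orthonormalize. The matrix $\Gamma=(\fb_t(\dot v_i,v_k))$ is of class $\cC^{\beta-1}$. The solution of $\dot U=-\frac12U(\Gamma-\Gamma^\top)$, $U(t_0)=I$, is orthogonal and of class $\cC^\beta$. Replacing $v_i$ by $\sum_kU_{ik}v_k$ replaces $\Gamma$ by $\dot UU^\top+U\Gamma U^\top$, which is symmetric. For this basis, differentiating $\fb_t(v_i,v_k)=\delta_{ik}$ gives $\Gamma=-\mathsf B/2$. Since $\fa_t(z,v_k)=\sum_l\fb_t(z,v_l)M_{lk}$ for all $z\in H$, we get $\dot M=\mathsf A+\Gamma M+M\Gamma$.
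\end{proof}

\begin{lemma}\label{second}
Assume Hypothesis \ref{hyp}. Let $\delta$ be a symmetric form on $H^1_\cG$ of small norm $\ep$, and let $\mu=t_0^2\lambda_0$. Up to $O(\ep^3)$, the $m$ eigenvalues of $\fl_{t_0}+\delta$ near $\mu$ are the eigenvalues of $\mu+P\delta P-P\delta S\delta P$ in $\ran P$.
\end{lemma}

\begin{proof}
Let $P_\delta$ be the perturbed Riesz projection, and let $u,v\in\ran P$ be unit vectors. The Neumann series for the resolvent, as an operator $(H^1_\cG)^*\to H^1_\cG$, gives $P_\delta u=u-S\delta u+O(\ep^2)$ in $H^1_\cG$. Therefore $\la P_\delta u,P_\delta v\ra=\la u,v\ra+O(\ep^2)$, and
\begin{align*}
(\fl_{t_0}+\delta-\mu)(P_\delta u,P_\delta v)&=(\fl_{t_0}+\delta-\mu)(P_\delta u,v)=\delta(P_\delta u,v)\\
&=\delta(u,v)-\la\delta v,S\delta u\ra+O(\ep^3).
\end{align*}
This form is $O(\ep)$, so orthonormalization changes its matrix by $O(\ep^3)$.
\end{proof}

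\subsection{Formulas for the crossing form}
In this subsection we assume Hypothesis \ref{hyp}. For smooth $V$ and a compactly supported distribution $g$, integration by parts gives
\begin{equation}\label{FTC}
\int(V^t-V^{t_0}):g=\int_{t_0}^t\Big(\int V^s:\Lambda g\Big)\frac{ds}s.
\end{equation}
By mollifying $V$, we see that \eqref{FTC} also holds if $V\in L^\infty$ and $g,\Lambda g\in L^1$, or if $V$ is continuous and $g,\Lambda g$ are finite measures. In both cases the inner integral is continuous in $s$.

\begin{lemma}\label{lip}
The forms $\fq_t$ on $H^1(\Om)$ and $\fl_t$ on $H^1_\cG$ are locally Lipschitz in $t$ in norm. For each $u\in H^1_\cG$ we have $h^{-1}(\fl_t-\fl_{t_0})u\to Wu$ in $(H^1_\cG)^*$. In case (R), if $V\in\cC^\alpha$ with $\alpha>0$, then $\fl_t$ is of class $\cC^{\alpha+1}$.
\end{lemma}

\begin{proof}
Let $g\in W^{1,1}(\Om)$ be extended by zero, and let $1/2\le s<1$. The segments $[sx,x]$, $x\in\Om$, lie in $\Om$, so $\int_\Om|g(x)-g(sx)|\,dx\le C(1-s)\|g\|_{W^{1,1}(\Om)}$. The same bound follows for
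$\int_{\Om\setminus s\Om}|g|=\int_\Om(|g(x)|-s^d|g(sx)|)\,dx$.
Thus $t\mapsto g(\cdot/t)\in L^1(\R^d)$ is locally Lipschitz, with constant $C\|g\|_{W^{1,1}(\Om)}$. The first assertion follows, because $\la V^tu,v\ra=t^{2-d}\int V:g_{u,v}(\cdot/t)$.

In case (D) we have $g_{u,v}\in W^{1,1}(\R^d)$ for $u,v\in H^1_0(\Om)$, and
\begin{equation}\label{v1D}
\int V^s:\Lambda g_{u,v}=\la V^s\Lambda u,v\ra-\la V^su,x\cdot\nabla v\ra.
\end{equation}
For fixed $z\in L^2$ the map $s\mapsto V^sz$ is continuous in $L^2$. So for fixed $u$ the functional \eqref{v1D} of $v$ is norm continuous in $s$, and \eqref{FTC} gives the second assertion. In case (R), the trace theorem for $W^{1,1}(\Om)$ shows that $\Lambda g_{u,v}$ is a measure on $\overline\Om$ of total variation at most $C\|u\|_{H^1}\|v\|_{H^1}$. The map $s\mapsto V^s\in C(\overline\Om)$ is continuous, and it is of class $\cC^\alpha$ if $V$ is. The remaining assertions follow from \eqref{FTC}.
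\end{proof}

The next lemma combines the Rellich--Pohozaev identity with the classical Gaussian Carleman weight. Put $A=x\cdot\nabla+d/2$.

\begin{lemma}\label{carl}
For $u\in\cD(\Om)$ the limit \eqref{defh} exists, and
\begin{equation}\label{poh}
\fh(u)=2\|\nabla u\|^2+2\la\Delta u,Au\ra.
\end{equation}
If $\Delta u=(Q-\mu)u$ in $\Om$, with $Q\in L^\infty$ and $\mu\in\R$, then
$\fh(u)\ge\frac12e^{-\tau R^2}\|\nabla u\|^2$, where $\tau=\|Q\|_\infty/(2\sqrt d)$ and $R=\sup_\Om|x|$.
\end{lemma}

\begin{proof}
For $s>1$ the function $u_s=u(s\,\cdot)$ lies in $H^1_0(\Om)$. Hence
\[\|\nabla(u_s-u)\|^2=(s^{2-d}-1)\|\nabla u\|^2+2\la\Delta u,u_s-u\ra.\]
Since $(u_s-u)/(s-1)\to x\cdot\nabla u$ in $L^2$, this gives \eqref{poh}.

Let $z=e^{\tau|x|^2/2}u\in\cD(\Om)$. We have $\nabla(z_s-z)=e^{\tau|x|^2/2}\nabla(u_s-u)+O(s-1)$ in $L^2$, so $\fh(z)\le e^{\tau R^2}\fh(u)$. Also
\[\Delta z=2\tau Az-\tau^2|x|^2z+(Q-\mu)z,\qquad \la z,Az\ra=0,\qquad \la|x|^2z,Az\ra=-\||x|z\|^2.\]
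Put $E=\|\nabla z\|^2+\tau^2\||x|z\|^2$. Then $\|\nabla z\pm\tau xz\|^2=E\mp d\tau\|z\|^2$. Thus $d\tau\|z\|^2\le E$ and $\|\nabla u\|^2\le\|\nabla z-\tau xz\|^2\le2E$. By \eqref{poh} and the choice of $\tau$,
\[\tfrac12\fh(z)=E+2\tau\|Az\|^2+\la Qz,Az\ra\ge E-\tfrac12d\tau\|z\|^2\ge\tfrac12E\ge\tfrac14\|\nabla u\|^2.\qedhere\]
\end{proof}

\begin{lemma}\label{cross}
The subspaces $\Upsilon(t)$ are Lagrangian, $\tr_{t_0}\colon\ran P\to\Upsilon(t_0)\cap\cG$ is an isomorphism, the crossing form exists, and
\begin{equation}\label{mT}
\fm_{t_0}(\tr_{t_0}u,\tr_{t_0}v)=t_0^{-1}\la(T^{(1)}-2t_0\lambda_0)u,v\ra,\quad u,v\in\ran P.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cL_t\colon H^1(\Om)\to H^{-1}(\Om)$ be the operator given by $\fq_t$, so that $\cK_t=\ker\cL_t$. Its adjoint maps $u\in H^1_0(\Om)$ to $\fq_tu\in H^1(\Om)^*$. If $\cL_t^*u=0$, then $\Delta u=(V^t-t^2\lambda_0)u$ in all of $\R^d$. Then $u\in H^2(\R^d)$, so $\fh(u)=0$, and $u=0$ by Lemma \ref{carl}. G\aa rding's inequality and the compactness of $H^1_0(\Om)\subset L^2(\Om)$ now show that $\cL_t^*$ is bounded below. Hence $\cL_t$ is onto. Splitting $u$ into its components in $H^1_0(\Om)$ and in the orthogonal complement, we also get
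\begin{equation}\label{below}
\|u\|_{H^1}\le C_t\big(\|\gaD u\|_\cX+\|\fq_tu\|_{(H^1)^*}\big),\quad u\in H^1(\Om).
\end{equation}

For $u\in\cK_t$ we have $\la\gaN u,\gaD v\ra=\fq_t(u,v)$. So $\tr_t$ is injective on $\cK_t$, and $\omega$ vanishes on $\Upsilon(t)$. The same identity shows that $u\in\cK_{t_0}$ has $\tr_{t_0}u\in\cG$ exactly when $u\in\ran P$. Suppose that $(\gaD z,g)$ is $\omega$-orthogonal to $\Upsilon(t)$. Then $\fq_tz-t\gaD^*g$ annihilates $\ker\cL_t$, and so equals $\fq_tz_0$ for some $z_0\in H^1_0(\Om)$. Thus $z-z_0\in\cK_t$ and $\tr_t(z-z_0)=(\gaD z,g)$. This proves that $\Upsilon(t)$ is Lagrangian.

Let $u,v\in\ran P$, and let $Y$ be a bounded right inverse of $\cL_{t_0}$. By Lemma \ref{lip}, the function $v-Y(\cL_tY)^{-1}\cL_tv\in\cK_t$ equals $v+O(h)$, so its trace is an admissible family. Conversely, let $v_t\in\cK_t$ and $\tr_tv_t=\tr_{t_0}v+O(h)$. Then \eqref{below} at $t_0$ and Lemma \ref{lip} give $\|v_t-v\|_{H^1}\le C|h|(1+\|v_t\|_{H^1})$, so $v_t=v+O(h)$. Consequently,
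\[\omega(\tr_{t_0}u,\tr_tv_t)=(t^{-1}\fq_t-t_0^{-1}\fq_{t_0})(u,v_t)=(t^{-1}\fq_t-t_0^{-1}\fq_{t_0})(u,v)+O(h^2).\]
Finally, $\frac d{dt}\fq_t(u,v)|_{t_0}=\fv_1(u,v)-2t_0\lambda_0\la u,v\ra$ and $\fq_{t_0}(u,v)=t_0\la\Theta\gaD u,\gaD v\ra$. This gives \eqref{mT}.
\end{proof}

\section{The proofs of the main results}\label{sec4}

\subsection{The first derivative}

\begin{proof}[Proof of Theorem \ref{thH}]
Apply Lemma \ref{second} with $\delta=\fl_t-\fl_{t_0}$. By Lemma \ref{lip}, $\delta=O(h)$ and $P\delta P=hT^{(1)}+o(h)$. Hence $t^2\lambda_j(t)=t_0^2\lambda_0+h\lambda_j^{(1)}+o(h)$, which is the first equality in \eqref{had}. The rest is Lemma \ref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thN}]
By \eqref{v1D}, $t_0\fv_1(u,u)=2\la V^{t_0}u,u-Au\ra$. Since $\la u,Au\ra=0$ and $\Delta u=(V^{t_0}-t_0^2\lambda_0)u$, formulas \eqref{mT} and \eqref{poh} give
$t_0^2\fm_{t_0}(q,q)=2\la\Delta u,u-Au\ra=-\fh(u)$. Now use Lemma \ref{carl} with $Q=V^{t_0}$.
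\end{proof}

\subsection{Regularity and asymptotic expansions}
Let $O$ be a bounded open set. We call $X\in C_c^\infty(\R^d;\R^d)$ \emph{outward} for $O$ if there is a smooth family of diffeomorphisms $\phi_\ep$ of $\R^d$ such that $\phi_0=\mathrm{id}$, $\partial_\ep\phi_\ep|_{\ep=0}=-X$ near $\overline O$, and $\phi_\ep(O)\subset O$ for small $\ep>0$. The following estimate is proved in Subsection \ref{ssKey}.

\begin{proposition}\label{key}
Let $O\subset B(0,R)$ be open, and let $X$ be outward for $O$ with $\|X\|_{C^1}\le R$. For scalar $u,v\in\cD(O)$ we have $X\cdot\nabla(uv)\in W^{1,1}(\R^d)$, and
\begin{equation}\label{keyest}
\Big|\int(\nabla u\cdot\nabla v)\,X\cdot\nabla\varphi\Big|\le C(d,R)\|\Delta u\|_{L^2(O)}\|\Delta v\|_{L^2(O)}\|\varphi\|_{B^0_{\infty,1}}
\end{equation}
for all $\varphi\in C_c^\infty(\R^d)$.
\end{proposition}

Let $\alpha>-1$ and $\beta=\alpha+2$. We call a form \emph{regular} if it is the integral of a bilinear expression in $(v,\nabla v)$ and $(z,\nabla z)$ with coefficients in $\cC^{\beta+1}(\R^d)$. If $c\in\cC^\beta$, then $\int cv\cdot z$ is regular on $H^1(\R^d)$. To see this, write $c=(1-\Delta)c_0$ with $c_0\in\cC^{\beta+2}$ and integrate by parts once.

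\begin{lemma}\label{gauge}
Let $V\in\cC^\alpha$. There is a matrix function $\Psi$ with $\Psi,\Psi^{-1}\in\cC^\beta$ such that, for $v,z\in H^1(\R^d)$,
\begin{equation}\label{conj}
\la\nabla(\Psi v),\nabla(\Psi z)\ra+\la V\Psi v,\Psi z\ra=\int a\,\partial_iv\cdot\partial_iz+\int(B_i\partial_iv+cv)\cdot z.
\end{equation}
Here $a=\Psi^\top\Psi$, the matrices $B_i$ and $c$ are bounded, and the last integral is a regular form.
\end{lemma}

\begin{proof}
Multiplication is bounded from $\cC^{\gamma_1}\times\cC^{\gamma_2}$ to $\cC^{\min(\gamma_1,\gamma_2)}$ if $\gamma_1+\gamma_2>0$. Choose $\alpha_0\in(-1,0)$ with $\alpha_0\le\alpha$. The norm of $(\kappa-\Delta)^{-1}\colon\cC^{\alpha_0}\to\cC^1$ is $O(\kappa^{-(1+\alpha_0)/2})$. So for large $\kappa$ the equation
\[\Psi=I-(\kappa-\Delta)^{-1}(V\Psi)\]
has a solution in $\cC^1$ with $\|\Psi-I\|_\infty\le1/2$. If $\Psi\in\cC^\gamma$ with $\gamma\ge1$, the equation gives $\Psi\in\cC^{\min(\alpha,\gamma)+2}$. Hence $\Psi,\Psi^{-1}\in\cC^\beta$. In particular, they have bounded continuous first derivatives.

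Insert $V\Psi=\Delta\Psi+\kappa(I-\Psi)$ in the left side of \eqref{conj} and integrate by parts, first for smooth $v,z$. This gives \eqref{conj} with
\[B_i=(\partial_i\Psi^\top)\Psi-\Psi^\top\partial_i\Psi\in\cC^{\beta-1},\qquad c=\kappa\Psi^\top(I-\Psi)\in\cC^\beta.\]
The symmetry of $V$ gives $\dv B=\kappa(\Psi^\top-\Psi)\in\cC^\beta$. Moreover,
\[\partial_jB_i-\partial_iB_j=2(\partial_i\Psi^\top\partial_j\Psi-\partial_j\Psi^\top\partial_i\Psi)\in\cC^{\beta-1}.\]
Therefore $B_i=b_i-\partial_jC_{ij}$, where
\[b_i=(1-\Delta)^{-1}(B_i-\partial_i\dv B),\qquad C_{ij}=(1-\Delta)^{-1}(\partial_jB_i-\partial_iB_j)\]
belong to $\cC^{\beta+1}$. Since $C_{ij}=-C_{ji}$, we obtain
$\int B_i\partial_iv\cdot z=\int(b_i\partial_iv\cdot z+C_{ij}\partial_iv\cdot\partial_jz)$, which is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thR}]
Part (iii) follows from Lemmas \ref{lip} and \ref{frame}, with $\fa_t=\fl_t$ and $\fb_t=t^2\la\cdot,\cdot\ra$.

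For $v\in H^1_0(\Om)$ write $\tilde v=v\circ\Phi_t^{-1}$. The map $v\mapsto\Psi\tilde v$ is an isomorphism of $H^1_0(\Om)$ onto $H^1_0(\Om_t)$. By Lemma \ref{gauge}, it turns the Dirichlet eigenvalue problem into $\fa_tv=\lambda\fb_tv$, where
\[\fa_t(v,z)=\sum_{p,q=1}^N\int_\Om(a_{pq}\circ\Phi_t)\,\Sigma_t\nabla v^q\cdot\nabla z^p+\mathfrak r_t(v,z),\qquad \fb_t(v,z)=\int_{\Om_t}a\tilde v\cdot\tilde z,\]
and $\Sigma_t=|\det D\Phi_t|(D\Phi_t)^{-1}(D\Phi_t)^{-\top}$. The forms $\mathfrak r_t$ and $\fb_t$ are pullbacks of regular forms, so they are of class $\cC^{\beta+1}$. The form $\fa_t$ is of class $\cC^\beta$. Lemma \ref{frame} proves (ii).

For (i), take $v_i(t)$ and $M(t)$ from Lemma \ref{frame}. The matrices $M$ and $\mathsf B$ are of class $\cC^\beta$. By \eqref{Mdot}, it suffices to show that $\mathsf A$ is of class $\cC^\beta$. This is clear for the terms containing $\dot{\mathfrak r}_t$ or $\dot\Sigma_t$. The other terms have the form
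\[E(t)=\int_\Om\partial_t(a_{pq}\circ\Phi_t)\,e(t),\qquad e(t)=\Sigma_t\nabla v_i^q(t)\cdot\nabla v_k^p(t).\]
Here $e$ is of class $\cC^\beta$ in $L^1(\Om)$. We will apply Lemma \ref{pair} with $g_j=\partial_t((\Pi_ja_{pq})\circ\Phi_t)$. The first bound in \eqref{gj} follows from the chain rule and Bernstein's inequality.

For the second bound, fix $\chi\in C_c^\infty(\R^d)$ equal to one near all $\overline{\Om_t}$, and put $X_t=\chi\,\dot\Phi_t\circ\Phi_t^{-1}$. We claim that \eqref{keyest} holds for $O=\Om_t$ and $X=X_t$, uniformly in $t$. In the nested case $X_t$ is outward, with $\phi_\ep=\Phi_{t-\ep}\circ\Phi_t^{-1}$. In the Lipschitz case let $Y_t=(D\Phi_t)^{-1}\dot\Phi_t$. Take a finite partition of unity $\chi_l\ge0$ near $\overline\Om$ such that $\chi_0\in C_c^\infty(\Om)$ and, near the support of each other $\chi_l$, the set $\Om$ is the region below a Lipschitz graph in a direction $n_l$. For large $K$, each of the fields $Z=\chi_0Y_t$, $\chi_l(Y_t+Kn_l)$, $K\chi_ln_l$ is outward for $\Om$, with $\phi_\ep=\mathrm{id}-\ep Z$. Conjugating by $\Phi_t$, we write $X_t$ on $\Om_t$ as a signed sum of a fixed number of outward fields with bounded $C^1$ norms. The claim follows by linearity.

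By \eqref{conj}, the functions $\tilde v_i$ satisfy
\[-\partial_l(a\,\partial_l\tilde v_i)+B_l\partial_l\tilde v_i+c\tilde v_i=\sum_kM_{ik}\,a\tilde v_k\quad\text{in }\Om_t.\]
Since $a$ and $a^{-1}$ are $C^1$, the norms $\|\Delta\tilde v_i\|_{L^2(\Om_t)}$ are bounded uniformly in $t$. For $n\ge0$ let $\varphi=\chi(\partial_t+X_t\cdot\nabla)^n\Pi_ja_{pq}$. Both $\varphi$ and $\partial_t\varphi$ are combinations of derivatives of $\Pi_ja_{pq}$ of order at most $n$, with coefficients bounded in $C_c^\infty$. Hence
\[\|\varphi\|_{B^0_{\infty,1}}+\|\partial_t\varphi\|_\infty\le C_n2^{j(n-\beta)}.\]
Changing variables and using \eqref{keyest}, we get
\[\Big|\int_\Om g_j^{(n)}e\Big|=\Big|\int_{\Om_t}(\partial_t\varphi+X_t\cdot\nabla\varphi)\,\nabla\tilde v_i^q\cdot\nabla\tilde v_k^p\Big|\le C_n2^{j(n-\beta)}.\]
Thus $E\in\cC^\beta$, and $M$ is of class $\cC^{\beta+1}=\cC^{\alpha+3}$.

For the last assertion, replace $M$ by its Taylor polynomial of the largest degree less than $\gamma$. This changes $M$, and hence its ordered eigenvalues, by the stated error. By Rellich's theorem \cite[Section II.6.1]{Kato}, the eigenvalues of a symmetric matrix polynomial can be numbered so as to be real analytic.
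\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $u,v\in\ran P$. In case (D) the field $x$, cut off outside a large ball, is outward for $\Om$. Proposition \ref{key} gives $\Lambda g_{u,v}\in W^{1,1}(\R^d)$, so $\Lambda^2g_{u,v}\in L^1$, as claimed after \eqref{v12}. Apply \eqref{FTC} to $g_{u,v}$ and to $\Lambda g_{u,v}$. It follows that $\la V^tu,v\ra$ is $C^2$ in $t$, with second derivative $\fv_2(u,v)$ at $t_0$. In case (R) the same conclusion follows from \eqref{FTC}, since $s\mapsto V^s\in C(\overline\Om)$ is $C^1$.

For $\delta=\fl_t-\fl_{t_0}$, this and Lemma \ref{lip} give
\[P\delta P-P\delta S\delta P=h\big(T^{(1)}+hT^{(2)}+o(h)\big).\]
By Lemma \ref{second} and first order perturbation theory for symmetric matrices,
$t^2\lambda_{ik}(t)=t_0^2\lambda_0+h\lambda_i^{(1)}+h^2\lambda^{(2)}_{ik}+o(h^2)$. Dividing by $t^2$, we get \eqref{asym} with remainder $o(h^2)$.

In case (D), apply Theorem \ref{thR}(i) with $\alpha=0$. The eigenvalues agree with $m$ quadratic polynomials up to $O(|h|^3\log(1/|h|))$. Along some sequence $h\to0$, one fixed permutation matches these polynomials with those in \eqref{asym} up to $o(h^2)$. So the two lists of polynomials coincide.
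\end{proof}

\subsection{The proof of Theorem \ref{thS}}
We begin with two observations. Suppose that $h_{j+1}\le h_j/2$, and that the functions $b_j\ge0$ are supported in a fixed ball and satisfy
\begin{equation}\label{bumps}
\|\nabla^nb_j\|_\infty\le C_nh_j^{-n},\qquad \int_{B(x,r)}b_j\le Ch_jr^{d-1}\quad\text{for all }n,x,r.
\end{equation}
Then $\|\Pi_kb_j\|_\infty\le C_n\min\{2^kh_j,(2^kh_j)^{-n}\}$ for all $n$. Summing over $j$, we find that
\begin{equation}\label{Vex}
V=\sum_jh_j^\alpha b_j\in\cC^\alpha\quad\text{for every }\alpha>-1.
\end{equation}
The series converges in $\cC^{\alpha'}$ for $-1<\alpha'<\alpha$, and hence as a form on $H^1(\R^d)$.

Next let $\Om$ be connected. Let $\lambda^0(t)=t^{-2}\lambda^0(1)$ and $u_t$ be the lowest eigenvalue and the normalized ground state of $-\Delta$ on $t\Om$. Let $\lambda^0(t)+F(t)$ be the lowest eigenvalue of $-\Delta+V$. If $V\ge0$ is a bounded form on $H^1$, then for $t$ near $1$,
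\begin{equation}\label{two}
c\la Vu_t,u_t\ra\le F(t)\le\la Vu_t,u_t\ra.
\end{equation}
The upper bound is the variational principle. For the lower bound, write a normalized test function as $z=\theta u_t+z'$ with $z'\perp u_t$. The spectral gap and the boundedness of the form give
\[\|\nabla z\|^2-\lambda^0(t)+\la Vz,z\ra\ge c\|z'\|_{H^1}^2+\la Vz,z\ra\ge c'\big(\|z'\|^2+\theta^2\la Vu_t,u_t\ra\big).\]
It remains to use $\theta^2+\|z'\|^2=1$. This argument also applies to the Neumann problem when $\Om$ is Lipschitz and $V$ is bounded.

\smallskip
{\em Parts (i) and (iii).} Let $h_j=2^{-j}$. By mollification, choose $b_j$ equal to one on the shell $E_j=\{1+2h_j\le\varrho\le1+3h_j\}$ and supported in $\{1+h_j\le\varrho\le1+4h_j\}$, with the first bound in \eqref{bumps}. The second bound follows in polar coordinates. For the potential \eqref{Vex} we have $F(t)=0$ for $t\le1$.

Let $t=1+4h_j$. Take $\chi=\chi(\varrho)$ equal to one for $\varrho\le1+2h_j$ and to zero for $\varrho\ge1+3h_j$, with $|\nabla\chi|\le C/h_j$. In the Dirichlet case $\chi u_t$ is a test function on $(1+3h_j)\Om$. So for large $j$,
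\[\int|\nabla\chi|^2u_t^2=\|\nabla(\chi u_t)\|^2-\lambda^0(t)\|\chi u_t\|^2\ge\big(\lambda^0(1+3h_j)-\lambda^0(t)\big)\|\chi u_t\|^2\ge ch_j.\]
Thus $\int_{E_j}u_t^2\ge ch_j^3$, and \eqref{two} gives $F(1+4h_j)\ge ch_j^{\alpha+3}$. In the Neumann case, with $\alpha\ge0$, the ground state is constant, and $F(1+4h_j)\ge ch_j^{\alpha+1}$.

If $F\in\cC^\gamma$ vanishes for $t\le1$, then $F(1+h)$ equals a $k$-th difference with step $h$, so it is $O(h^\gamma)$. This proves the assertions about $\cC^\gamma$. The supports of the $b_j$ have bounded overlap, so $V$ is bounded for $\alpha=0$ and Lipschitz for $\alpha=1$. These two cases give the rest of (iii).

\smallskip
{\em Part (ii).} We use holes slightly smaller than the critical size in \cite{CM}. Let $B=B(0,2)$. Let $Q_j\subset\{1<|x|<3/2\}$ be disjoint closed cubes shrinking to a point $x_*\notin\bigcup Q_j$. Divide $Q_j$ into equal cubes of small side $\ell_j$, and let $Z_j$ be the set of their centers. Define the small number $h_j$ by
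\[\ell_j^d=h_j^{d-2}|\log h_j|\quad(d\ge3),\qquad \ell_j^2=|\log h_j|^{-1/2}\quad(d=2).\]
In both cases,
\begin{equation}\label{dens}
h_j^2|\log h_j|^{-1}\le(h_j/\ell_j)^d\le h_j^2|\log h_j|^{1/2}.
\end{equation}
Put $K_j=\bigcup_{y\in Z_j}\overline{B(y,h_j)}$ and $\Om=B\setminus(\{x_*\}\cup\bigcup K_j)$. By subadditivity, the capacity of $K_j$ tends to zero with $\ell_j$.

Let $E_j$ be the union of the annuli $\{\ell_j/8<|x-y|<\ell_j/4\}$, $y\in Z_j$. It fills a fixed proportion of $Q_j$. The positive normalized ground state $u^{(j)}$ of $B\setminus\bigcup_{i<j}K_i$ is bounded below on $Q_j$. Hence $\|u^{(j)}\|_{L^2(E_j)}\ge2\ep_j$, with $\ep_j>0$ independent of $\ell_j,\ell_{j+1},\dots$. Removing a set of small capacity changes a ground state little in $L^2$: multiply the bounded ground state by one minus the capacitary potential, and use the spectral gap. So we can choose the $\ell_j$ inductively such that $h_j\le\ell_j/100$, $h_{j+1}\le h_j^j/2$, and the ground state $u$ of $\Om$ satisfies
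\[\|u\|^2_{L^2(E_j)}\ge\ep_j^2\ge|\log h_j|^{-1}\quad\text{for all }j.\]

Fix a nonzero $\eta\in C_c^\infty(B(0,1/2))$, $\eta\ge0$, and let $b_j=\sum_{y\in Z_j}\eta((\cdot-y)/h_j)$. Then \eqref{bumps} follows from \eqref{dens}. Define $V$ by \eqref{Vex}. If $t=1+4h_j$ and $|x-y|\le h_j/2$, then $2h_j\le|x/t-y|\le7h_j$. The function $u$ is positive and superharmonic in $\{h_j<|\cdot-y|<\ell_j/2\}$. Comparison with a radial harmonic function gives
\[u(x/t)\ge c|\log h_j|^{-1}\min_{|x'-y|=\ell_j/4}u(x').\]
By Harnack's inequality, the square of this minimum is comparable to the mean of $u^2$ over the annulus of $E_j$ centered at $y$. Therefore \eqref{two} and \eqref{dens} yield
\begin{equation}\label{big}
F(1+4h_j)\ge ch_j^\alpha(h_j/\ell_j)^d|\log h_j|^{-2}\|u\|^2_{L^2(E_j)}\ge ch_j^{\alpha+2}|\log h_j|^{-4}.
\end{equation}
If instead $t=1+h_j/4$, the support of $b_i$ lies in $tK_i$ for all $i\le j$. Since $u$ is bounded,
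\[0\le F(1+h_j/4)\le C\sum_{i>j}h_i^{\alpha+2}|\log h_i|^{1/2}\le Ch_j^j.\]
Suppose that $F\in\cC^\gamma$ for a noninteger $\gamma>\alpha+2$. The last estimate forces the Taylor polynomial of $F$ at $1$ to vanish. Then $F(1+h)=O(h^\gamma)$, contrary to \eqref{big}.

\smallskip
{\em Part (iv).} Identify $\R^2$ with $\mathbb C$, and let $\Om=B(0,2)\setminus[1,2)$. Put $a=1+(|x|-1)_+^2$ and $V=a^{-1/2}\Delta a^{1/2}\in L^\infty$. The substitution $u=a^{1/2}v$ and rescaling lead to the forms
\[\fa_t(v,v)=\int_\Om a(tx)|\nabla v|^2,\qquad \fb_t(v,v)=t^2\int_\Om a(tx)v^2.\]
They are $C^{1,1}$ in $t$ in norm. Let $v$ be the positive ground state at $t=1$, with $\fb_1(v,v)=1$. A simple eigenvalue depends analytically on the pair of forms, so for some constant $c_2$,
\[\lambda(t)=\lambda(1)+\big(\fa_t-\fa_1-\lambda(1)(\fb_t-\fb_1)\big)(v,v)+c_2h^2+O(h^3).\]
For $t=1+h>1$ we have
$a(tx)=1+(t|x|-1)^2(\mathbf 1_{|x|\ge1}+\mathbf 1_{1/t<|x|<1})$.
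Since $v$ is bounded, $\lambda(t)$ is the sum of a quadratic polynomial, a term $O(h^3)$, and
\[I(h)=\int_{1/t<|x|<1}(t|x|-1)^2|\nabla v|^2=o(h^2).\]
So the remainder in \eqref{asym} is $I(h)+O(h^3)$.

The function $u(1-\zeta^2)$ is a positive solution of a Schr\"odinger equation with bounded potential in a small half-disc in $\{\operatorname{Re}\zeta>0\}$. It vanishes on the flat side. By boundary regularity and Hopf's lemma, it is comparable to $\operatorname{Re}\zeta$ near $0$. Hence $v(re^{i\theta})$ is comparable to $\theta^{1/2}$ for $1-h/2<r<1$ and $h\le\theta\le\theta_0$, with a fixed $\theta_0>0$. For a large fixed $K$ this gives $v(re^{iK\theta})-v(re^{i\theta})\ge\theta^{1/2}$ when $h\le\theta\le\theta_0/K$. By the Cauchy--Schwarz inequality, the integral of $|\partial_\theta v|^2$ over $[\theta,K\theta]$ is at least $1/K$. Add these bounds for $\theta=h,Kh,K^2h,\dots$, and integrate in $r$. Since $tr-1\ge h/4$ for these $r$, we get $I(h)\ge ch^3\log(1/h)$.\qed

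\subsection{The proof of Proposition \ref{key}}\label{ssKey}
Both assertions concern symmetric bilinear expressions in $u$ and $v$. Splitting $\Delta u$ and $\Delta v$ into positive and negative parts and polarizing, we may assume that
\[v=u,\qquad -\Delta u=f\ge0\ \text{ in }O,\qquad \|f\|\le1.\]
Then $u\ge0$ and $\|u\|_{H^1}\le C$. All functions on $O$ are extended by zero. The constants $C$ depend only on $d$ and $R$.

\smallskip
{\em Step 1. The shape derivative is nonnegative and harmonic.} We recall its standard construction, cf.\ \cite[Chapter 5]{HP}. Put $\sigma=DX+DX^\top-(\dv X)I$, and define $r\in H^1_0(O)$ by
\begin{equation}\label{defr}
\int\nabla r\cdot\nabla z=\int\sigma\nabla u\cdot\nabla z-\int fX\cdot\nabla z,\quad z\in H^1_0(O).
\end{equation}
Let $w=r-X\cdot\nabla u$. Then $\|r\|_{H^1}+\|w\|\le C$.

Let $u_\ep\in H^1_0(\phi_\ep(O))$ solve $-\Delta u_\ep=f$, and put $U_\ep=u_\ep\circ\phi_\ep\in H^1_0(O)$. A change of variables gives
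\[\int(I+\ep\sigma+O(\ep^2))\nabla U_\ep\cdot\nabla z=\int f\,(z\circ\phi_\ep^{-1}),\quad z\in H^1_0(O).\]
It follows that $U_\ep-u=O(\ep)$ in $H^1$, and that $(u-U_\ep)/\ep\to r$ weakly in $H^1$. Since $u_\ep=U_\ep\circ\phi_\ep^{-1}$, we obtain $(u-u_\ep)/\ep\to w$ in $L^2$. By the maximum principle, $u-u_\ep\ge0$. This difference is harmonic in $\phi_\ep(O)$, which contains any given compact subset of $O$ for small $\ep$. So $w\ge0$, and $w$ is harmonic in $O$.

\smallskip
{\em Step 2. A cancellation.} Let $G_s=e^{s\Delta}$ be the heat semigroup on $\R^d$, with kernel $p_s$. We claim that
\begin{equation}\label{canc}
|\la w,u-G_su\ra|\le Cs,\quad s\ge0.
\end{equation}
The Fourier transform gives $|\la r,u-G_su\ra|\le s\|\nabla r\|\|\nabla u\|$. For any $u\in C_c^\infty(\R^d)$, the symmetry of $p_s$ gives
\[\la X\cdot\nabla u,u-G_su\ra=\frac14\iint p_s(x-y)\big(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\big)(u(x)-u(y))^2\,dx\,dy.\]
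Integrate by parts. The derivatives of the kernel appear only as $(X(x)-X(y))\cdot\nabla p_s(x-y)$. So the absolute value of the integral is at most
\[C\int\big(|z||\nabla p_s(z)|+p_s(z)\big)\|u(\cdot+z)-u\|^2\,dz\le Cs\|\nabla u\|^2.\]
This bound extends to $u\in H^1(\R^d)$ by density, and \eqref{canc} follows.

\smallskip
{\em Step 3. Bounds with absolute values.} We claim that for $s,\tau\ge0$,
\begin{equation}\label{abs}
\la G_\tau w,|G_su-u|\ra+\la G_\tau u,|G_sw-w|\ra\le C(s+\tau).
\end{equation}
Let $K_s$ be the Dirichlet heat semigroup of $O$. On nonnegative functions $0\le K_s\le G_s$. The function $y_s=u-K_su=\int_0^sK_{s'}f\,ds'$ is nonnegative, and $\|y_s\|\le s$. Also $K_sw\le w$, because $w$ is nonnegative and harmonic; this follows from the parabolic maximum principle on a smooth exhaustion of $O$. Inserting $K_su$ and $K_sw$ in the triangle inequality, we get
\begin{equation}\label{ptw}
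|G_su-u|\le(G_su-u)+2y_s,\qquad |G_sw-w|\le(G_sw-w)+2(w-K_sw).
\end{equation}
By the first inequality and \eqref{canc},
\[\la G_\tau w,|G_su-u|\ra\le\la w,G_{s+\tau}u-G_\tau u\ra+2s\|w\|\le C(s+\tau).\]
By the second inequality and the symmetry of both semigroups,
\[\la u,|G_sw-w|\ra\le\la G_su-u,w\ra+2\la y_s,w\ra\le Cs.\]
These two bounds give
\[\la G_\tau u,|G_sw-w|\ra\le\la u,|G_sw-w|\ra+\la|G_\tau u-u|,G_sw+w\ra\le C(s+\tau),\]
which completes the proof of \eqref{abs}.

\smallskip
{\em Step 4. The product $uw$ has two derivatives.} We show that
\begin{equation}\label{B2}
\|uw\|_{B^2_{1,\infty}}\le C.
\end{equation}
Put
\begin{align*}
F_s&=(G_{2s}u)(G_{2s}w)-(G_su)(G_sw)\\
&=G_s(G_su-u)\cdot G_{2s}w+G_su\cdot G_s(G_sw-w).
\end{align*}
The Gaussian kernel satisfies $|\nabla^kG_sg|\le C_ks^{-k/2}G_{2s}|g|$ pointwise. So the Leibniz rule and \eqref{abs} give, for $0\le k\le3$,
\[\|\nabla^kF_s\|_1\le Cs^{-k/2}\big(\la G_{6s}w,|G_su-u|\ra+\la G_{4s}u,|G_sw-w|\ra\big)\le Cs^{1-k/2}.\]
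Hence $\|\Pi_jF_s\|_1\le C\min\{s,2^{-3j}s^{-1/2}\}$ for $s\le1$. In $L^1$ we have
\[uw=(G_1u)(G_1w)-\sum_{n\ge1}F_{2^{-n}},\]
and the first term is bounded in $W^{3,1}$. Summing over $n$ gives $\|\Pi_j(uw)\|_1\le C2^{-2j}$, which is \eqref{B2}. Since $B^2_{1,\infty}\subset W^{1,1}$, we conclude that $X\cdot\nabla(u^2)=2ur-2uw\in W^{1,1}(\R^d)$.

\smallskip
{\em Step 5. The energy density.} Let $\varphi\in C_c^\infty(\R^d)$. Testing the equation for $u$ with $r\varphi$, and \eqref{defr} with $u\varphi$, we find
\[\int ur\,\Delta\varphi=\int\varphi(2\nabla u\cdot\nabla r-fr)-\int\sigma\nabla u\cdot\nabla(u\varphi)+\int fX\cdot\nabla(u\varphi).\]
For smooth $g$, and hence for $g\in W^{1,1}(\R^d)$, integration by parts gives
\[-\int(X\cdot\nabla g)\Delta\varphi=\int\sigma\nabla g\cdot\nabla\varphi-\int\nabla g\cdot\nabla(X\cdot\nabla\varphi).\]
Take $g=u^2/2$, and test the equation for $u$ with $uX\cdot\nabla\varphi$. This yields
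\[-\int u(X\cdot\nabla u)\Delta\varphi=\int u\,\sigma\nabla u\cdot\nabla\varphi+\int(|\nabla u|^2-fu)X\cdot\nabla\varphi.\]
Adding this to the identity for $ur$, we arrive at
\[\int|\nabla u|^2X\cdot\nabla\varphi=\int uw\,\Delta\varphi-\int\varphi\,\big(2\nabla u\cdot\nabla r-fw-\sigma\nabla u\cdot\nabla u\big).\]
By \eqref{B2}, the first term on the right is bounded by $C\|\Delta\varphi\|_{B^{-2}_{\infty,1}}\le C\|\varphi\|_{B^0_{\infty,1}}$. The second is bounded by $C\|\varphi\|_\infty\le C\|\varphi\|_{B^0_{\infty,1}}$. This proves \eqref{keyest}.\qed

\end{document}
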